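# A short proof of the proportional limit of Diaconis–Ylvisaker logistic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sterzinger (2026) found the almost-sure limit of Diaconis–Ylvisaker-penalised logistic regression with a fitted intercept when $p/n\to\kappa\in(0,1)$. We give a short, self-contained proof. A change of variables shows that the normalised fit, corrected by a multiple of the score, has a law bounded by $5\sqrt p$ times the standard Gaussian law. This vector therefore obeys the strong law of large numbers, and the estimator solves exactly the empirical state equations built from it. The proof needs no Gaussian min–max theorem, no a priori bound on the estimator and no random matrix estimates.

## 1. Introduction

### 1.1 The theorem

Let $\rho(\eta)=\log(1+e^\eta)$ and $\ell_y(\eta)=\rho(\eta)-y\eta$. Since $\rho(\eta)\ge\max(\eta,0)$,

$$\ell_y(\eta)\ge \min(y,1-y)\,|\eta|\qquad(0\le y\le 1).\tag{1}$$

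Fix $\alpha\in(0,1)$ and let $p/n\to\kappa\in(0,1)$. For each $n$, let the following be independent:

- a possibly random parameter $\vartheta_n=(\theta_0,\theta_P,\beta_0,\beta_P)\in\mathbb R\times\mathbb R\times\mathbb R^p\times\mathbb R^p$;
- covariates $x_1,\dots,x_n\sim N(0,I_p/p)$;
- variables $\varepsilon_1,\dots,\varepsilon_n$, uniform on $[0,1]$.

The dependence between different $n$ is arbitrary. The pseudo-responses are

$$y_i=\alpha\,\mathbf 1\{\varepsilon_i<\rho'(\theta_0+x_i^\top\beta_0)\}+(1-\alpha)\,\rho'(\theta_P+x_i^\top\beta_P)\in(0,1).$$

The estimator $(\hat\theta,\hat\beta)$ minimises $\sum_i\ell_{y_i}(\theta+x_i^\top\beta)$. By (1) and strict convexity, it almost surely exists and is unique once $n>p$.

Put $B=[\beta_0,\beta_P]$ and $\Gamma_p=B^\top B/p$, and let $\mu_p$ be the empirical law of the rows of $B$. We assume that, almost surely and with deterministic limits,

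$$\theta_0\to\theta_0^*,\qquad \theta_P\to\theta_P^*,\qquad \Gamma_p\to\Gamma,\qquad \mu_p\to\mu\ \text{ in the Wasserstein distance } W_2.\tag{A}$$

The matrix $\Gamma$ may be singular.

To describe the limit, take independent $z\sim N(0,I_2)$, $G\sim N(0,1)$ and a uniform $\varepsilon$. With $(Q_1,Q_2)^\top=\Gamma^{1/2}z$, put

$$Y=\alpha\,\mathbf 1\{\varepsilon<\rho'(\theta_0^*+Q_1)\}+(1-\alpha)\,\rho'(\theta_P^*+Q_2).$$

Write $\bar z=(1,z)$, $a=(\theta,u)\in\mathbb R\times\mathbb R^2$ and $\xi_{a,\sigma}=a^\top\bar z+\sigma G$. For $t,r>0$ define

$$F(a,\sigma,t,r)=\mathbb E\min_{\eta\in\mathbb R}\Big\{\ell_Y(\eta)+\frac r{2t}(\eta-\xi_{a,\sigma})^2\Big\}+\frac{rt}2-r\sqrt\kappa\,\sigma.\tag{2}$$

With $\lambda=t/r$ and $\xi=\xi_{a,\sigma}$, completing the square turns the inner minimum into $m_\rho(\xi+\lambda Y,\lambda)-Y\xi-\lambda Y^2/2$, where $m_\rho$ is the Moreau envelope of $\rho$. Since $\mathbb E[YG]=0$, $F$ is exactly the objective of [1, Section 3.1].

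**Theorem 1** (Sterzinger [1, Theorem 3.1]). *Assume (A). The problem*

$$\min_{\theta\in\mathbb R,\ u\in\operatorname{range}\Gamma,\ \sigma\ge0,\ t>0}\ \ \sup_{0<r<1}\ F$$

*has a unique saddle point $(\theta^*,u^*,\sigma^*,t^*,r^*)$, and $\sigma^*>0$. Let $\beta^*=B\,\Gamma^{+1/2}u^*$, where $\Gamma^{+1/2}$ is the pseudoinverse of $\Gamma^{1/2}$. Almost surely, $\hat\theta\to\theta^*$ and*

$$\frac1p\sum_{j=1}^p\psi(\hat\beta_j-\beta^*_j,\ \beta_{0,j},\ \beta_{P,j})\longrightarrow\mathbb E\,\psi(\sigma^*G,\bar\beta_0,\bar\beta_P)$$

*for every continuous $\psi$ of at most quadratic growth. Here $(\bar\beta_0,\bar\beta_P)\sim\mu$ is independent of $G$.*

This contains the full statement in [1]. Pseudo-Lipschitz functions of order two are continuous with at most quadratic growth. The hypotheses of [1] include exponential tail bounds for the first three limits in (A), and these imply (A) by Borel–Cantelli.

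### 1.2 Previous work

Sur and Candès [2] and Zhao, Sur and Candès [3] treated the maximum likelihood estimator without an intercept. Salehi, Abbasi and Hassibi [4] treated separable penalties. Sterzinger and Kosmidis [5] treated the present estimator with $\beta_P=0$ and no intercept.

The only proof of Theorem 1 that I know is the one in [1]. It rests on the convex Gaussian min–max theorem (CGMT) [6] and uses more than forty lemmas and propositions. Asgari, Montanari and Saeed [7], following Maillard, Ben Arous and Biroli [8], give another route to convex problems of this kind. They combine the Kac–Rice formula with random matrix asymptotics for the Hessian determinant, and then analyse a rate function.

### 1.3 What is new

The contribution is the proof, and in particular Lemma 2, which to my knowledge is new. The CGMT compares optimal *values*, and much of [1] goes into recovering the optimiser from them. Lemma 2 controls the *optimiser* directly, at finite $n$ and on the whole space.

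| Step in [1] | Replacement here |
|---|---|
| A priori bound on the estimator, through a separate Gaussian comparison | Not needed |
| CGMT, scalarisation, truncations and restricted value gaps | Lemma 2 and inequality (9) |
| Exponential concentration and nets | Fourth moments and convexity |
| Moving domains when $\Gamma$ is singular | A polar decomposition |
| Boundary analysis of the limiting saddle problem | First-order conditions on one cone |

Several ideas are borrowed.

- That fitted values plus a multiple of the score look Gaussian is known from [9, 10].
- The two integrals in Lemma 2 are smooth analogues of the conic Steiner and Crofton formulas [11, 12]. The second is a Kac–Rice count, as in [7, 8]. The same curvature term occurs in both, so it never has to be evaluated.
- Solving state equations through a convex program in $L^2$ follows [13, 14, 15].
- Separating the signal directions and using rotation invariance follow [1, 3, 4].
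- The argument for minimisers of convex processes is classical [16].

We use no theorem from these papers. Beyond basic analysis and probability, we use three standard facts.

**(M)** An average of $n$ independent centred variables with uniformly bounded fourth moments exceeds a fixed $\delta>0$ in absolute value with probability $O(n^{-2})$. This is Markov's inequality for the fourth power.

**(C)** If finite convex functions on an open convex subset of $\mathbb R^d$ converge to a finite convex function on a dense subset, they converge to it uniformly on compact subsets [17, Theorem 10.8].

**(W)** Convergence in $W_2$ is equivalent to weak convergence together with convergence of second moments. It is also equivalent to convergence of the integrals of all continuous functions of at most quadratic growth [18, Definition 6.8 and Theorem 6.9].

## 2. The corrected fit is dominated by a Gaussian

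Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$, and let $|\cdot|$ be the Euclidean norm.

**Lemma 2.** *Let $L:\mathbb R^n\to\mathbb R$ be smooth, with positive definite Hessian, and let $L(\eta)\to\infty$ as $|\eta|\to\infty$. Let $Z$ be a fixed $n\times m$ matrix of rank $m$. Let $H$ be an $n\times(k+1)$ matrix of independent $N(0,1)$ entries, where $k\ge1$ and $m+k+1<n$. Let $(\hat a,\hat w)$ minimise $L(Za+Hw)$, and put*

$$\hat\eta=Z\hat a+H\hat w,\qquad \hat s=\nabla L(\hat\eta),\qquad \hat\sigma=|\hat w|,\qquad \hat g=\frac{H\hat w}{\hat\sigma}+\sqrt k\,\frac{\hat s}{|\hat s|}.$$

*If a denominator vanishes, let $\hat g$ be the first column of $H$. Then almost surely*

$$Z^\top\hat s=0,\qquad \hat\eta^\top\hat s=0,\qquad \hat g^\top\hat s=\sqrt k\,|\hat s|,\qquad |\hat\eta-Z\hat a-\hat\sigma\hat g|=\sqrt k\,\hat\sigma,\tag{3}$$

*and for every Borel set $O\subseteq\mathbb R^n$,*

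$$\mathbb P(\hat g\in O)\le5\sqrt k\ \gamma(O).\tag{4}$$

*Proof.* Almost surely $[Z,H]$ has full column rank, so the minimiser is unique. It satisfies $Z^\top\hat s=0$ and $H^\top\hat s=0$.

Let $\eta_0$ minimise $L$ on $\mathbb R^n$. If $\eta_0\in\operatorname{range}Z$, then $\hat w=0$ and $\hat s=0$, and the lemma is trivial. Otherwise $[Z,\eta_0,H]$ almost surely has full column rank, so $\hat s\ne0$. Also $\hat w\neq0$ almost surely. Indeed, $\hat w=0$ forces $H^\top s_0=0$, where the fixed vector $s_0\ne0$ is the gradient of $L$ at its minimiser over $\operatorname{range}Z$.

The identities (3) now follow from $Z^\top\hat s=0$ and $H^\top\hat s=0$. By outer regularity, it suffices to prove (4) for open $O$.

**Step 1: an injective map.** For $v\notin\operatorname{range}Z$, let $(a(v),\sigma(v))$ minimise $L(Za+\sigma v)$ over $\mathbb R^m\times\mathbb R$. Put

$$\eta(v)=Za(v)+\sigma(v)v,\qquad s(v)=\nabla L(\eta(v)).$$

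These maps are smooth by the implicit function theorem, and

$$Z^\top s=0,\qquad v^\top s=0.\tag{5}$$

On the open set $\Omega=\{v:\sigma(v)>0,\ s(v)\ne0\}$ define

$$\nu(v)=s(v)/|s(v)|,\qquad T(v)=v+\sqrt k\,\nu(v).$$

Let $\hat\omega=\hat w/\hat\sigma$ and $\hat v=H\hat\omega$. Then $\sigma(\hat v)=\hat\sigma$ and $s(\hat v)=\hat s$, so $\hat v\in\Omega$ and $\hat g=T(\hat v)$.

To see that $T$ is injective, suppose $T(v)=T(v')$, and use primes for quantities at $v'$. Then $v'=v+\sqrt k(\nu-\nu')$, so (5) gives

$$\nu^\top\eta'=\sigma'\sqrt k\,(1-\nu^\top\nu')\ge0.$$

Likewise $\nu'^\top\eta\ge0$. Since $s^\top\eta=s'^\top\eta'=0$, we get $(s-s')^\top(\eta-\eta')\le0$. Strict convexity forces $\eta=\eta'$. Hence $\nu=\nu'$ and $v=v'$.

**Step 2: a lower bound for $\gamma(O)$.** Let $\Pi=I-\nu\nu^\top$, and let $D$ denote the derivative in $v$. Then $D\nu=\Pi\,Ds/|s|$. Put

$$S=(D\nu)\Pi=\Pi(Ds)\Pi/|s|.$$

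Take $h,h'\perp\nu$. Differentiating (5) in the direction $h$ shows that $(Ds)h$ is orthogonal to $\operatorname{range}[Z,v]$. Also $(D\eta)h'-\sigma h'$ lies in $\operatorname{range}[Z,v]$, and $Ds=\nabla^2L(\eta)\,D\eta$. Therefore

$$\sigma|s|\ h'^\top Sh=\big((D\eta)h'\big)^\top\,\nabla^2L(\eta)\,\big((D\eta)h\big).$$

So $S$ is symmetric and positive semidefinite. Moreover, $h^\top Sh>0$ whenever $h\perp\nu$ and $h\notin\operatorname{range}[Z,v]$.

Let $e_k(S)$ be the $k$th elementary symmetric polynomial of the eigenvalues of $S$. Using $D\nu=\Pi\,D\nu$ and $\det(I+M_1M_2)=\det(I+M_2M_1)$,

$$\det DT=\det(I+\sqrt k\,S)\ge k^{k/2}e_k(S).$$

By (5), $|T(v)|^2=|v|^2+k$. Changing variables on the open set $V=T^{-1}(O)$ gives

$$\gamma(O)\ge e^{-k/2}\int_V\det DT\,d\gamma\ge(k/e)^{k/2}\int_Ve_k(S)\,d\gamma.\tag{6}$$

**Step 3: an upper bound for $\mathbb P(\hat g\in O)$.** For $\omega$ in the unit sphere $\mathbb S^k\subset\mathbb R^{k+1}$ with $H\omega\in\Omega$, put

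$$f(\omega)=H^\top\nu(H\omega).$$

By (5), $f(\omega)\perp\omega$, so $f$ is a tangent vector field. Let $J(\omega)\ge0$ be the determinant of the quadratic form $H^\top S(H\omega)H$ restricted to $\omega^\perp$.

We have $f(\hat\omega)=0$, so $\Pi H=H$ at $\hat v$. The derivative of $f$ at $\hat\omega$ is therefore the map $A=H^\top S(\hat v)H$ of $\hat\omega^\perp$ to itself. It is positive definite, by Step 2 and the full rank of $[Z,H]$, and $\det A=J(\hat\omega)$.

Let $b_\delta$ be the volume of a ball of radius $\delta$ in $\mathbb R^k$. In the local coordinate $\tau\in\hat\omega^\perp$ given by orthogonal projection, $f=A\tau+o(|\tau|)$. So as $\delta\to0$, the set $\{|f|<\delta\}$ contains a shrinking ellipsoid around $\hat\omega$ of volume $(1-o(1))\,b_\delta/J(\hat\omega)$. Since $V$ is open and $J$ is continuous,

$$\mathbf 1\{\hat v\in V\}\le\liminf_{\delta\to0}\frac1{b_\delta}\int_{\mathbb S^k}\mathbf 1\{H\omega\in V,\ |f(\omega)|<\delta\}\,J(\omega)\,d\omega.$$

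By rotation invariance, the mean of the integrand does not depend on $\omega$. Take $\omega$ to be the first coordinate vector and write $H=[v,N]$. Then $|f|=|N^\top\nu|$ and $J=\det(N^\top SN)$.

Given $v$, the vector $N^\top\nu$ is standard Gaussian in $\mathbb R^k$. It is independent of $\Pi N$, which determines $J$. Furthermore,

$$\mathbb P(|f|<\delta\mid v)\le(2\pi)^{-k/2}b_\delta,\qquad \mathbb E[J\mid v]=k!\,e_k(S).$$

The second formula is Cauchy–Binet in an eigenbasis of $S$, because a $k\times k$ standard Gaussian matrix has mean squared determinant $k!$. Fatou's lemma now gives

$$\mathbb P(\hat g\in O)=\mathbb P(\hat v\in V)\le|\mathbb S^k|\,(2\pi)^{-k/2}\,k!\int_Ve_k(S)\,d\gamma.\tag{7}$$

The integrals in (6) and (7) are the same. By the duplication formula for the gamma function and Stirling's bound, the ratio of the constants is

$$|\mathbb S^k|\,(2\pi)^{-k/2}\,k!\,(e/k)^{k/2}=2\,(k/2)!\,(2e/k)^{k/2}\le2\sqrt{\pi k}\;e^{1/(6k)}<5\sqrt k.\qquad\blacksquare$$

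## 3. The limit problem

Write $\|\cdot\|$ for the $L^2$ norm and $\mathcal L(\eta)=\mathbb E\,\ell_Y(\eta)$ for $\eta\in L^2$. The next two observations hold on any probability space, for any square-integrable $(\bar z,G,Y)$ with $0\le Y\le1$ and any $\kappa>0$. In Section 4 we apply them to the sample.

First, minimising pointwise shows that

$$F(a,\sigma,t,r)=\min_{\eta\in L^2}\Big\{\mathcal L(\eta)+r\Big(\frac{\|\eta-\xi_{a,\sigma}\|^2}{2t}+\frac t2-\sqrt\kappa\,\sigma\Big)\Big\}.\tag{8}$$

The unique minimiser is the solution of $\xi_{a,\sigma}-\eta=(t/r)(\rho'(\eta)-Y)$. The expression in braces is jointly convex in $(\eta,a,\sigma,t)$. So for fixed $r$, the function $F$ is convex in $(a,\sigma,t)\in\mathbb R^4\times(0,\infty)$.

Second, call $(a^\circ,\sigma^\circ,\eta^\circ)$ **stationary** if $R=\rho'(\eta^\circ)-Y$ satisfies the analogue of (3):

$$\mathbb E[\bar zR]=0,\qquad\mathbb E[\eta^\circ R]=0,\qquad\mathbb E[GR]=\sqrt\kappa\,\|R\|,\qquad\|\eta^\circ-\xi_{a^\circ,\sigma^\circ}\|=\sqrt\kappa\,\sigma^\circ.$$

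In that case, for every $(a,\sigma,\eta)\in\mathbb R^4\times L^2$,

$$\mathcal L(\eta)+\|R\|\big(\|\eta-\xi_{a,\sigma}\|-\sqrt\kappa\,\sigma\big)\ \ge\ \mathcal L(\eta)-\mathbb E[R\eta]\ \ge\ \mathcal L(\eta^\circ).\tag{9}$$

The first inequality is Cauchy–Schwarz applied to $\mathbb E[R(\xi_{a,\sigma}-\eta)]=\sqrt\kappa\,\sigma\|R\|-\mathbb E[R\eta]$. The second is the tangent inequality for $\mathcal L$ at $\eta^\circ$, and it is strict unless $\eta=\eta^\circ$.

We now return to the variables of Section 1.1, for which $\|\xi_{a,\sigma}\|^2=|a|^2+\sigma^2$.

**Lemma 3.** *There is a stationary triple $(a^*,\sigma^*,\eta^*)$, with $a^*=(\theta^*,u^*)$, such that $\sigma^*>0$, $u^*\in\operatorname{range}\Gamma$ and $r^*:=\|R\|\in(0,1)$. With $t^*=\sqrt\kappa\,\sigma^*$, $\lambda^*=t^*/r^*$ and $\xi^*=\xi_{a^*,\sigma^*}$, it satisfies*

$$\xi^*-\eta^*=\lambda^*(\rho'(\eta^*)-Y).\tag{10}$$

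*For all $r>0$ and $(a,\sigma,t)\in\mathbb R^4\times(0,\infty)$,*

$$F(a^*,\sigma^*,t^*,r)\le\mathcal L(\eta^*)\le F(a,\sigma,t,r^*).\tag{11}$$

*The left inequality is strict unless $r=r^*$. The right one is strict unless $(a,\sigma,t)=(a^*,\sigma^*,t^*)$.*

The strict inequalities show that $(a^*,\sigma^*,t^*,r^*)$ is the unique saddle point in Theorem 1.

*Proof.* **Existence.** Minimise $\mathcal L(\eta)$ over the closed convex cone

$$\{(a,\sigma,\eta)\in\mathbb R^4\times L^2:\ \|\eta-\xi_{a,\sigma}\|\le\sqrt\kappa\,\sigma\}.$$

Let $(a_j,\sigma_j,\eta_j)$ be a minimising sequence, and suppose that $c_j=|(a_j,\sigma_j)|$ is unbounded. Pass to a subsequence on which $c_j\to\infty$ and $(a_j,\sigma_j)/c_j$ tends to a unit vector $(a,\sigma)$. By (1), $\min(Y,1-Y)|\eta_j|/c_j\to0$ in $L^1$. So $\eta_j/c_j\to0$ almost surely along a further subsequence. Fatou's lemma gives

$$1=\|\xi_{a,\sigma}\|\le\liminf_j\|\eta_j-\xi_{a_j,\sigma_j}\|/c_j\le\sqrt\kappa,$$

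which is false. So $c_j$ is bounded, and by the constraint so is $\|\eta_j\|$. Since $\mathcal L$ is convex and continuous, a weak limit point $(a^*,\sigma^*,\eta^*)$ is a minimiser.

**Stationarity.** Let $R=\rho'(\eta^*)-Y$, so that $|R|<1$. If $R=0$, then $\eta^*$ is a function of $Y$, and

$$\sigma^*=\mathbb E[G(\xi^*-\eta^*)]\le\sqrt\kappa\,\sigma^*.$$

Then $\sigma^*=0$ and $Y=\rho'(a^{*\top}\bar z)$. This is impossible, because $Y$ takes two values given $z$. Hence $0<r^*<1$.

Optimality gives $\mathbb E[R(\eta-\eta^*)]\ge0$ for every feasible $\eta$. We use three choices.

- Taking $\eta=0$ and $\eta=2\eta^*$ gives $\mathbb E[\eta^*R]=0$.
- Taking $\eta=a^\top\bar z$ for arbitrary $a$ gives $\mathbb E[\bar zR]=0$.
- Taking $\eta=G-\sqrt\kappa R/r^*$ gives $\mathbb E[GR]\ge\sqrt\kappa\,r^*>0$.

The last inequality excludes $\sigma^*=0$, since then $R$ would be independent of $G$. Finally,

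$$\sqrt\kappa\,\sigma^*r^*\le\sigma^*\mathbb E[GR]=\mathbb E[R(\xi^*-\eta^*)]\le r^*\|\xi^*-\eta^*\|\le\sqrt\kappa\,\sigma^*r^*.$$

So equality holds throughout. This gives the remaining two stationarity equations, and equality in Cauchy–Schwarz gives (10).

**Saddle point.** For the left side of (11), put $\eta=\eta^*$ in (8). By (10), this is the minimiser only when $r=r^*$.

For the right side, apply $c^2/(2t)+t/2\ge c$ and then (9) to the minimiser $\eta$ in (8). Equality forces $\eta=\eta^*$, $t=\|\xi_{a,\sigma}-\eta^*\|$ and $\xi_{a,\sigma}-\eta^*=\lambda R$ for some $\lambda$. Then

$$\xi_{a,\sigma}-\xi^*=(\lambda-\lambda^*)R.$$

The left side is Gaussian or constant, while the right side is bounded and centred. So both vanish, and $(a,\sigma,t)=(a^*,\sigma^*,t^*)$.

Changing the sign of the component of $z$ in $\ker\Gamma$ preserves the law of $(z,G,Y)$. So the same reflection of $u$ preserves $F$. Uniqueness of the minimiser in (11) gives $u^*\in\operatorname{range}\Gamma$. $\blacksquare$

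*Remark.* Equation (10) says that $\eta^*=\operatorname{prox}_{\lambda^*\rho}(\xi^*+\lambda^*Y)$. Gaussian integration by parts gives $\mathbb E[GR]=\sigma^*\mathbb E[\rho''(\eta^*)/(1+\lambda^*\rho''(\eta^*))]$. With these substitutions, the stationarity equations become the four state equations of [1].

## 4. Convergence of the intercept, the signal part and the noise level

**Coordinates.** Whatever the rank of $B$, it has a polar decomposition $B=\sqrt p\,U\Gamma_p^{1/2}$, where $U$ is $p\times2$ with orthonormal columns. Complete $U$ to an orthogonal matrix $[U,U_\perp]$, chosen measurably in $B$.

Let $z_i=\sqrt p\,U^\top x_i$. Let $Z$ have rows $(1,z_i^\top)$, and let $H$ have rows $\sqrt p\,x_i^\top U_\perp$. Writing $\beta=\sqrt p\,(Uu+U_\perp w)$ and $a=(\theta,u)$, we have

$$\theta+x_i^\top\beta=(Za+Hw)_i,\qquad B^\top x_i=\Gamma_p^{1/2}z_i.$$

The $z_i$ and $H$ are standard Gaussian. They are independent of each other, of the $\varepsilon_i$ and of $\vartheta_n$. The responses $y_i$ do not involve $H$.

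For large $n$, we may therefore apply Lemma 2 conditionally on $\vartheta_n$ and all $(z_i,\varepsilon_i)$. We take $L(\eta)=\sum_i\ell_{y_i}(\eta_i)$, $m=3$ and $k=p-3$.

Regard $(z_i,\hat g_i,y_i)$ as a random vector on $\{1,\dots,n\}$ with the uniform measure. Write $\mathbb E_n$, $\|\cdot\|_n$ and $\mathcal L_n$ for the corresponding mean, norm and loss. Then (3) says exactly that **$(\hat a,\hat\sigma,\hat\eta)$ is stationary on this space**, with $\kappa_n=k/n$ in place of $\kappa$.

**A strong law.** Let $\phi(z,g,y)$ be continuous on $\mathbb R^2\times\mathbb R\times[0,1]$, with $|\phi|\le C(1+|z|+|g|)$. We claim that

$$\mathbb E_n\phi\to\mathbb E\,\phi(z,G,Y)\quad\text{almost surely.}\tag{12}$$

First replace $\hat g$ by an independent standard Gaussian vector. Given $\vartheta_n$, the summands are then i.i.d., with some mean $M_n$ and with fourth moments bounded uniformly in $\vartheta_n$. By (M), their average differs from $M_n$ by more than $\delta$ with probability $O(n^{-2})$.

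By (4), the same event for $\hat g$ has probability $O(n^{-3/2})$, which is summable. So $\mathbb E_n\phi-M_n\to0$ almost surely.

For almost every $(z,\varepsilon)$, the response is continuous in $(\theta_0,\theta_P,\Gamma_p)$ at the limit in (A). Dominated convergence gives $M_n\to\mathbb E\phi$ almost surely, which proves (12).

**Convergence.** Let $F_n(a,\sigma,t)$ be (2) at $r=r^*$, with $\mathbb E_n$ and $\kappa_n$ in place of $\mathbb E$ and $\kappa$. The integrand in (2) is continuous and lies between $0$ and $\ell_Y(\xi_{a,\sigma})$, so (12) applies to it. Use (12) at all rational points and then apply (C). Almost surely, $F_n\to F(\cdot,r^*)$ uniformly on compact subsets of $\mathbb R^4\times(0,\infty)$.

By (10), $\eta^*$ is a continuous function of $(z,G,Y)$ with $|\eta^*-\xi^*|\le\lambda^*$. We evaluate $\eta^*$ and $\xi^*$ on the sample $(z_i,\hat g_i,y_i)$ and keep the same names.

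Put $\hat t=\sqrt{\kappa_n}\,\hat\sigma+1/n$. On the sample, use (8) with $\eta=\hat\eta$, and then (9) with the stationary triple $(\hat a,\hat\sigma,\hat\eta)$:

$$F_n(\hat a,\hat\sigma,\hat t)-\frac1n\ \le\ \mathcal L_n(\hat\eta)\ \le\ \mathcal L_n(\eta^*)+\|\hat s\|_n\big(\|\eta^*-\xi^*\|_n-\sqrt{\kappa_n}\,\sigma^*\big).$$

Since $\|\hat s\|_n\le1$, (12) shows that the right side tends almost surely to $\mathcal L(\eta^*)$.

Take any small sphere around $q^*=(a^*,\sigma^*,t^*)$. By Lemma 3 and compactness, $F(\cdot,r^*)\ge\mathcal L(\eta^*)+2\delta$ on it for some $\delta>0$. For large $n$, the function $F_n$ therefore exceeds $\mathcal L(\eta^*)+\delta$ on the sphere. It is below that level at $q^*$ and at $(\hat a,\hat\sigma,\hat t)$, and by convexity on the whole segment joining them. So the segment does not meet the sphere. Hence, writing $\hat a=(\hat\theta,\hat u)$,

$$(\hat\theta,\hat u,\hat\sigma)\to(\theta^*,u^*,\sigma^*)\quad\text{almost surely.}\tag{13}$$

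This proves the claim about the intercept.

## 5. The empirical law of the slopes

For an orthogonal matrix $Q$, replacing $H$ by $HQ^\top$ replaces $\hat w$ by $Q\hat w$. So the law of $\hat w$ given $\vartheta_n$ is rotation invariant.

On an enlarged probability space, let $\zeta_1$ be the direction of $\hat w$ multiplied by an independent $\chi_{p-2}$ variable. If $\hat w=0$, use an independent uniform direction. Then $\hat w=\hat\sigma\zeta_1/|\zeta_1|$, and $\zeta_1\sim N(0,I_{p-2})$ given $\vartheta_n$. With an independent $\zeta_0\sim N(0,I_2)$, the vector

$$\zeta=U\zeta_0+U_\perp\zeta_1$$

is standard Gaussian and independent of $\vartheta_n$.

Fourth moments and Borel–Cantelli give $|\zeta_0|^2/p\to0$ and $|\zeta_1|^2/p\to1$ almost surely. Also $\Gamma_p^{1/2}\Gamma^{+1/2}u^*\to u^*$, because $u^*\in\operatorname{range}\Gamma$. So by (13), almost surely,

$$\frac{|\hat\beta-\beta^*-\sigma^*\zeta|^2}p=\Big|\hat u-\Gamma_p^{1/2}\Gamma^{+1/2}u^*-\frac{\sigma^*\zeta_0}{\sqrt p}\Big|^2+\Big(\hat\sigma-\frac{\sigma^*|\zeta_1|}{\sqrt p}\Big)^2\to0.\tag{14}$$

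Let $\tilde\mu_p$ be the empirical law of $(\sigma^*\zeta_j,\beta_{0,j},\beta_{P,j})$. For bounded continuous $\psi$, apply (M) given $\vartheta_n$, and then Borel–Cantelli:

$$\int\psi\,d\tilde\mu_p-\int\mathbb E\,\psi(\sigma^*G,b)\,\mu_p(db)\to0\quad\text{almost surely.}$$

Use this for a countable convergence-determining family of functions $\psi$. With (A), it shows that almost surely $\tilde\mu_p\to N(0,\sigma^{*2})\otimes\mu$ weakly. The second moments converge too, by (A) and $|\zeta|^2/p\to1$. By (W), the convergence holds in $W_2$.

By (14), the empirical law of $(\hat\beta_j-\beta_j^*,\beta_{0,j},\beta_{P,j})$ is at $W_2$ distance $o(1)$ from $\tilde\mu_p$. It therefore has the same limit, and (W) completes the proof of Theorem 1. $\blacksquare$

## 6. A by-product: maximum likelihood with an intercept

This section is not needed for Theorem 1. The case $\alpha=1$ is ordinary maximum likelihood. Its behaviour with a fitted intercept was conjectured in [3] and is left unproved in [1]. Write $x_-=\max(-x,0)$.

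**Corollary 4.** *Let $\alpha=1$, assume (A), and suppose that*

$$\kappa<\kappa_0:=\inf_{a\in\mathbb R^3}\big\|\big((2Y-1)\,\xi_{a,1}\big)_-\big\|^2.$$

*Then there is again a unique saddle point. Almost surely, the limits in Theorem 1 hold along those $n$ for which the estimator exists.*

The number $\kappa_0$ is the threshold of Candès and Sur [19], since Jensen's inequality removes the direction of $z$ on which $Y$ does not depend. For deterministic parameters with a fixed intercept, [19, Theorem 1] states that the estimator exists with probability tending to one when $\kappa<\kappa_0$. In that setting the limits therefore hold in probability.

*Proof.* We used $0<y<1$ only for coercivity, in two places.

The first is Lemma 2. Now $\nabla L$ never vanishes. In Step 1, restrict to those $v$ for which $(a(v),\sigma(v))$ exists. This set is open by the implicit function theorem. On the event $\mathcal E$ that the estimator exists, $\hat w\ne0$ almost surely as before, and (3) holds. Steps 1–3 give $\mathbb P(\mathcal E\cap\{\hat g\in O\})\le5\sqrt k\,\gamma(O)$. Off $\mathcal E$, set $\hat w=0$ and let $\hat g$ be the first column of $H$. Then (4) holds with the constant $5\sqrt k+1$, which suffices for (12).

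The second is the boundedness of the minimising sequence in Lemma 3. Replace (1) by $\ell_Y(\eta)\ge((2Y-1)\eta)_-$. Along a subsequence, $((2Y-1)\eta_j/c_j)_-\to0$ almost surely. Fatou's lemma then gives a unit vector $(a,\sigma)$ with

$$\big\|\big((2Y-1)\xi_{a,\sigma}\big)_-\big\|\le\sqrt\kappa\,\sigma.$$

If $\sigma>0$, this contradicts $\kappa<\kappa_0$. If $\sigma=0$, then $a\ne0$ and $(2Y-1)\,a^\top\bar z\ge0$ almost surely. This is impossible, because $2Y-1$ takes both signs given $z$.

The rest of the proof is unchanged. $\blacksquare$
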